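\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sic}{\sigma_{\mathrm{c}}}
\newcommand{\vE}{\mathcal{E}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\title[Decay rates and the uncertainty principle]{Decay rates of
  eigenfunctions and the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
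  We give an elementary proof of the theorem of Herbst and Skibsted that
  the critical decay rate of an eigenfunction of an elliptic operator
  $Q(p)+V$ solves a system of algebraic equations. The proof consists of
  choosing a ball where a weighted norm is largest and integrating by
  parts once. It does not need self-adjointness, and for this reason the
  directional version of the theorem is a corollary. The same approach
  gives the refined upper bound of these authors, and it excludes
  super-exponential decay under weaker conditions than theirs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Let $Q$ be a polynomial on $\R^d$ of degree $q\geq1$ which is elliptic,
meaning that its principal part $Q_q$ has no zeros in
$\R^d\setminus\{0\}$. Let $V$ be a bounded measurable function tending to
zero at infinity, and put $p=-\ii\nabla$. Our subject is a distributional
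solution $\phi\in L^2=L^2(\R^d)$ of
\begin{equation}\label{eq:main}
  (Q(p)+V-\lambda)\phi=0.
\end{equation}
Unless otherwise stated, $Q$, $V$ and $\lambda$ may be complex. In a
splitting $V=V_1+V_2$ both terms are understood to be bounded and to tend
to zero at infinity, with $V_1\in C^1$.

The decay of $\phi$ is measured by the \emph{critical decay rate} and,
more finely, by a convex set:
\[
  \sic=\sup\{\sigma\geq0\mid \e^{\sigma|x|}\phi\in L^2\},\qquad
  \vE=\{\eta\in\R^d\mid \e^{\eta\cdot x}\phi\in L^2\}.
\]
For the Laplacian the study of $\sic$ goes back to \cite{CT,FH,FHHO}, and
for a recent treatment of complex eigenvalues see \cite{It}. Herbst and
Skibsted \cite{HS1} determined the possible values of $\sic$ for general
real $Q$, and in \cite{HS2} they did the same for the boundary of $\vE$.
The following notion is theirs. We write $P_\perp(\omega)$ for the
orthogonal projection onto $\omega^\perp$.

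\begin{defn*}
  A number $\sigma>0$ belongs to the \emph{exceptional set}
  $\Sigma_{\rm exc}(\lambda)$ if for some
  $(\omega,\xi)\in S^{d-1}\times\R^d$
  \begin{subequations}\label{eq:exc}
    \begin{align}
      Q(\xi+\ii\sigma\omega)&=\lambda,\label{eq:exc1}\\
      P_\perp(\omega)\nabla Q(\xi+\ii\sigma\omega)&=0.\label{eq:exc2}
    \end{align}
  \end{subequations}
\end{defn*}

The main theorem of \cite{HS1} says that a positive and finite $\sic$ is
exceptional. The proof given there, the only one we know of, is a positive
commutator argument. It uses weighted elliptic regularity, the Weyl
calculus, the Fefferman--Phong inequality, microlocal energy cut-offs and
a conjugate operator. We use none of these. We work with linear weights
$\e^{\eta\cdot x}$, which preserve constant coefficients, and Plancherel's
theorem is then sufficient.

\subsection{Results}

Throughout, $\phi\in L^2$ solves \eqref{eq:main}. The main result is the
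following.

\begin{thm}\label{thm:main}
  Suppose $\sic<\infty$.
  \begin{enumerate}[i)]
  \item Equation \eqref{eq:exc1} with $\sigma=\sic$ has a solution
    $(\omega,\xi)\in S^{d-1}\times\R^d$.
  \item If $\sic>0$ and
    \begin{equation}\label{eq:V}
      \nabla V_1(x)=o(|x|^{-1}),\qquad V_2(x)=o(|x|^{-1/2}),
    \end{equation}
    then $\sic\in\Sigma_{\rm exc}(\lambda)$. Moreover the solution of
    \eqref{eq:exc} can be chosen with $\sic\omega\in\partial\vE$.
  \end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{HS1}, where in addition $Q$, $V_1$ and
$\lambda$ are real and all derivatives of $V_1$ are subject to decay
conditions. The proof occupies Subsection \ref{sub:notation} and Sections
\ref{sec:loc} and \ref{sec:main}. The later sections are not needed for
it.

Since $Q$ may be complex, the theorem also applies to
$\e^{a\cdot x}\phi$. This yields the existence statement in the main
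result of the sequel, \cite[Theorem 3.4]{HS2}.

\begin{corollary}\label{cor:dir}
  Suppose $\sic>0$ and \eqref{eq:V}. For each $\eta_0\in\partial\vE$
  there is $(\omega,\xi)\in S^{d-1}\times\R^d$ such that
  $\omega\cdot(\eta-\eta_0)\leq0$ for all $\eta\in\vE$ and
  \[
    Q(\xi+\ii\eta_0)=\lambda,\qquad
    P_\perp(\omega)\nabla Q(\xi+\ii\eta_0)=0.
  \]
\end{corollary}

Two further results come from a similar maximization. The first contains
\cite[Theorem 1.3]{HS1}.

\begin{thm}\label{thm:refined}
  Suppose $0<\sic<\infty$, $\nabla V_1(x)=O(|x|^{-1-\delta_1})$ and
  $V_2(x)=O(|x|^{-1/2-\delta_2})$, where $\delta_1,\delta_2>0$. If no
  $(\omega,\xi)\in S^{d-1}\times\R^d$ solves
  \begin{equation}\label{eq:sing}
    Q(\xi+\ii\sic\omega)=\lambda,\qquad \nabla Q(\xi+\ii\sic\omega)=0,
  \end{equation}
  then $\e^{\sic(|x|-|x|^{1-\epsilon})}\phi\in L^2$ whenever
  $0<\epsilon<\min(\delta_1,2\delta_2,1)$.
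\end{thm}

\begin{thm}\label{thm:super}
  Suppose that $Q$, $V_1$ and $\lambda$ are real, and that for some
  $\delta>0$
  \[
    \nabla V_1(x)=O(|x|^{-q/4-1/2-\delta}),\qquad
    V_2(x)=O(|x|^{-q/4-\delta}).
  \]
  If $\sic=\infty$, then $\phi=0$.
\end{thm}

In \cite[Theorems 1.4 and 1.5]{HS1} the exponent $q/4$ is reached for
$Q=|\xi|^2$ and $Q=|\xi|^4$, while general $Q$ requires $q/2$. Theorem
\ref{thm:super} contains both results. It confirms the suggestion in
\cite[Section 1]{HS2} that the improvement might hold for every real
elliptic $Q$, and as far as we know it is new. Related lower bounds for
powers of the Laplacian are given in \cite{HWZ}.

\begin{remarks}
  \begin{enumerate}[1)]
  \item Several of the ideas are borrowed. Concentrating a function by a
    well chosen factor $\e^{\eta\cdot x}$, so that only linear weights are
    needed, is Wolff's approach to unique continuation \cite{Wo}.
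    Selecting a good radius by maximizing against a comparison function
    is the device of P\'olya peaks, see \cite{Ed}. Weights that cross the
    critical rate and are damped at infinity are used in \cite{FH,HS1}.
    Lemma \ref{lem:unc} is a variant of H\"ormander's estimate of
    $(\partial_jQ)(p)u$ by $Q(p)u$ \cite{Ho}, and Subsection
    \ref{sub:super} uses the argument of Malgrange's lemma \cite{Ma}. No
    result from these papers is assumed.
  \item The case $\sic=0$ of Theorem \ref{thm:main} i) says that $\sic>0$
    if $\lambda\notin Q(\R^d)$, which is \cite[Theorem 1.1 1)]{HS1}. We
    do not treat \cite[Theorem 1.1 2)]{HS1}, the positivity of $\sic$ at
    non-critical values of a real $Q$. Nor do we consider variable
    coefficients.
  \end{enumerate}
\end{remarks}

\subsection{Example, $Q(\xi)=\xi^2$}

Let $d\geq2$ and $\lambda=-1$. Then \eqref{eq:exc1} is solvable for every
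$\sigma\geq1$, so it is \eqref{eq:exc2} that determines the rate. For any
$\lambda\in\C$ that equation forces $\xi=t\omega$ with $t\in\R$, and
\eqref{eq:exc1} becomes $(t+\ii\sigma)^2=\lambda$. Under \eqref{eq:V} a
positive and finite $\sic$ must therefore equal $|\Im\sqrt\lambda|$.

\subsection{Notation and symbol considerations}\label{sub:notation}

We write $\jap{x}=(1+|x|^2)^{1/2}$. The norms of $L^2$ and $L^2(\Omega)$
are $\|\cdot\|$ and $\|\cdot\|_\Omega$, the unitary Fourier transform of
$u$ is $\hat u$, and $B(y,\ell)$ is the open ball with centre $y$ and
radius $\ell$. Put $M(\eta)=\|\e^{\eta\cdot x}\phi\|\in[0,\infty]$. The
inequality
\begin{equation}\label{eq:coord}
  \e^{\delta|x|/\sqrt d}\leq\sum_{j=1}^d
  \big(\e^{\delta x_j}+\e^{-\delta x_j}\big),\qquad\delta>0,
\end{equation}
shows that if $a$ is interior to $\vE$, then $\e^{a\cdot x}\phi$ has a
positive critical decay rate. In particular $M$ is finite and continuous
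near $a$.

For $\eta\in\R^d$ and $\mu\in\C$ let
\[
  T(\xi)=T_{\eta,\mu}(\xi)=Q(\xi+\ii\eta)+\mu-\lambda,\qquad
  b(\xi)=b_{\eta,\mu}(\xi)=\jap{\xi}^{-q}T(\xi).
\]
Equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:conj}
  T(p)\psi=(\mu-V)\psi,\qquad\psi=\e^{\eta\cdot x}\phi.
\end{equation}
For $(\eta,\mu)$ in a bounded set, each of the functions
$\partial^\alpha b$ and $\jap{\xi}^{-q}\partial^\alpha T$ is uniformly
bounded. By ellipticity, $|b|$ also has a uniform positive lower bound
outside a fixed ball.

We will pass to limits as follows. Suppose that $\eta_n\to\eta$,
$\mu_n\to0$, and that orthogonal projections $\Pi_n$ in $\R^d$ converge
to $\Pi$. Let $b_n=b_{\eta_n,\mu_n}$. Then
\begin{equation}\label{eq:limit}
  \begin{gathered}
    |b_n(\xi_n)|^2+|\Pi_n\nabla b_n(\xi_n)|^2\to0
    \text{ for some sequence }(\xi_n)\\
    \Longrightarrow\quad Q(\xi+\ii\eta)=\lambda\ \text{ and }\
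    \Pi\nabla Q(\xi+\ii\eta)=0\text{ for some }\xi\in\R^d.
  \end{gathered}
\end{equation}
Indeed the lower bound makes $(\xi_n)$ bounded, and any limit point will
do, because $\nabla b=\jap{\xi}^{-q}\nabla T$ at a zero of $b$.

\section{Ideas of proof of Theorem \ref{thm:main}}

This section is only motivation. At distance $R$ from the origin, the
weight $\e^{\sigma\omega\cdot x}$ is comparable to $\e^{\sigma|x|}$ only
within distance about $\sqrt R$ of the ray through $\omega$. So near a
place where $\e^{\sigma|x|}\phi$ is as large as possible, the function
$\e^{\sigma\omega\cdot x}\phi$ should have width $\sqrt R$ in the
directions orthogonal to $\omega$.

Cut this function off to a ball of radius $\ell$ equal to a large multiple
of $\sqrt R$. By \eqref{eq:V} the potential is constant on the ball up to
$o(R^{-1/2})$. We thus get a normalized $u$ that solves a constant
coefficient equation $b(p)u=0$ up to an error of size $1/\ell$. By the
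uncertainty principle, the momenta of $u$ orthogonal to $\omega$ are
spread over a distance at least of order $R^{-1/2}$, which is much larger
than $1/\ell$. The symbol $b$ can be so small on such a set only if its
derivatives in these directions are small too. This gives
\eqref{eq:exc}.

\section{Localization in position and momentum}\label{sec:loc}

Neither lemma of this section involves the equation \eqref{eq:main}.

\subsection{Choice of a ball}

\begin{lemma}\label{lem:ball}
  Let $\phi\in L^2$ have critical decay rate $\sigma<\infty$, and let
  $0<\gamma<1$. There are arbitrarily large $R$ for which one can find
  $\omega\in S^{d-1}$ and $y,\eta\in\R^d$ with the following properties.
  Put $\ell=\sqrt{R/\gamma}$, $B=B(y,\ell)$, $2B=B(y,2\ell)$ and
  $\psi=\e^{\eta\cdot x}\phi$. Then $\|\psi\|_B>0$ and
  \begin{subequations}
    \begin{gather}
      2B\subset\{R/5<|x|<4R\},\qquad|\eta-\sigma\omega|\leq11\gamma,
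      \label{eq:a}\\
      \int_{2B}\Big(1+\frac{\sigma^2}{R}|P_\perp(\omega)x|^2\Big)
      |\psi|^2\dd x\leq C\int_B|\psi|^2\dd x,\label{eq:b}\\
      M((\sigma+3\gamma)\omega)\geq1/\gamma.\label{eq:c}
    \end{gather}
  \end{subequations}
  The constant $C$ depends only on $d$ and $\sigma$.
\end{lemma}

\begin{proof}
  There are points $z$ with $R=|z|$ arbitrarily large such that
  $\|\phi\|_{B(z,1)}\geq\e^{-(\sigma+\gamma)R}$. Otherwise integration
  over $z$ would give $\e^{(\sigma+\gamma/2)|x|}\phi\in L^2$. For such a
  $z$ define
  \[
    w_\omega(x)=\exp\big((\sigma+3\gamma)\,\omega\cdot x
    -|x|^2/\ell^2\big),
  \]
  and choose $(\omega,y)\in S^{d-1}\times\R^d$ maximizing
  $\|w_\omega\phi\|_{B(y,\ell)}$. This is possible since the norm is
  continuous in $(\omega,y)$ and tends to zero, uniformly in $\omega$, as
  $|y|\to\infty$. Call the maximum $N$.

  \emph{Position of the ball.} On $B(z,1)$ we have
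  $w_{z/R}\geq\e^{(\sigma+2\gamma)R-\sigma-6}$, so
  \begin{equation}\label{eq:N}
    N\geq\e^{\gamma R-\sigma-6}.
  \end{equation}
  For large $R$ this gives \eqref{eq:c}. On the other hand, with
  $t=|x|/R$,
  \[
    w_\omega|\phi|\leq\e^{\gamma R(4t-t^2)}\,
    \e^{(\sigma-\gamma)|x|}|\phi|.
  \]
  Here $\e^{(\sigma-\gamma)|x|}\phi\in L^2$, and $4t-t^2\leq15/16$ unless
  $1/4<t<15/4$. By \eqref{eq:N}, for large $R$ the ball $B$ must meet the
  shell $\{R/4<|x|<15R/4\}$. Since $\ell=o(R)$, the inclusion in
  \eqref{eq:a} follows.

  \emph{Width.} The ball $2B$ is covered by a number of balls of radius
  $\ell$ that depends only on $d$. By maximality,
  \begin{equation}\label{eq:double}
    \|w_{\omega'}\phi\|_{2B}\leq CN\quad\text{for every }
    \omega'\in S^{d-1}.
  \end{equation}
  For a unit vector $\nu\perp\omega$ let
  $\omega_\pm=\sqrt{1-1/R}\,\omega\pm\nu/\sqrt R$. On $2B$ we have
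  $|x|<4R$, whence
  $\omega_\pm\cdot x\geq\omega\cdot x\pm\nu\cdot x/\sqrt R-4$. As
  $t^2\leq\e^{2t}+\e^{-2t}$ for real $t$, it follows that
  \[
    \sigma^2R^{-1}(\nu\cdot x)^2w_\omega^2\leq
    C\big(w_{\omega_+}^2+w_{\omega_-}^2\big)\quad\text{on }2B.
  \]
  Sum over an orthonormal basis of $\omega^\perp$ and apply
  \eqref{eq:double} to $\omega$ and to the vectors $\omega_\pm$. Since
  $N=\|w_\omega\phi\|_B$, this proves \eqref{eq:b} with $w_\omega\phi$ in
  place of $\psi$.

  \emph{Linearization.} Let $\eta=(\sigma+3\gamma)\omega-2y/\ell^2$. Since
  $|y|<4R$, we have $|\eta-\sigma\omega|\leq11\gamma$. Finally
  \[
    w_\omega\phi=\e^{|y|^2/\ell^2}\,\e^{-|x-y|^2/\ell^2}\,\psi.
  \]
  The first factor is a constant, and the second lies between $\e^{-4}$
  and $1$ on $2B$. This gives \eqref{eq:b} and $\|\psi\|_B>0$.
\end{proof}

\subsection{An uncertainty inequality}

\begin{lemma}\label{lem:unc}
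  Let $b\in C^2(\R^d)$ satisfy $|\partial^\alpha b|\leq K$ for
  $|\alpha|\leq2$, and let $\Pi$ be an orthogonal projection in $\R^d$.
  If $\|u\|=1$ and $|x|u\in L^2$, there is $\xi\in\R^d$ with
  \[
    |b(\xi)|^2+|\Pi\nabla b(\xi)|^2\leq
    C\|b(p)u\|\,\big(1+\|\,|\Pi x|\,u\|\big).
  \]
  The constant $C$ depends only on $d$ and $K$.
\end{lemma}

\begin{proof}
  Let $\partial=\nu\cdot\nabla_\xi$, where $\nu$ is a unit vector in the
  range of $\Pi$. Since $\hat u\in H^1$, we can integrate by parts:
  \[
    \int|\partial b|^2|\hat u|^2\dd\xi
    =-\int b\;\partial\big(\overline{\partial b}\,|\hat u|^2\big)\dd\xi
    \leq C\|b\hat u\|\big(\|\hat u\|+\|\partial\hat u\|\big).
  \]
  Here $\|b\hat u\|=\|b(p)u\|$ and
  $\|\partial\hat u\|=\|(\nu\cdot x)u\|$. Sum over an orthonormal basis of
  the range of $\Pi$ and add $\|b\hat u\|^2\leq K\|b(p)u\|$. We get the
  asserted bound for the mean of $|b|^2+|\Pi\nabla b|^2$ with respect to
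  the probability measure $|\hat u|^2\dd\xi$. At some point the function
  is at most its mean.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\sigma=\sic$ and $0<\gamma<1$, and take $R,\omega,y,\eta$ from Lemma
\ref{lem:ball}. Constants will not depend on $\gamma$ or $R$. Fix
$\chi\in C_{\rm c}^\infty(B(0,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on
$B(0,1)$. Put
\[
  \chi_B(x)=\chi((x-y)/\ell),\qquad u=\chi_B\psi,
\]
where $\psi$ is multiplied by a constant so that $\|u\|=1$. Then
$\|\psi\|_B\leq1$, and \eqref{eq:b} gives
\begin{equation}\label{eq:width}
  \|\psi\|_{2B}\leq C,\qquad
  \sigma\|\,|P_\perp(\omega)x|\,u\|\leq C\sqrt R.
\end{equation}

Let $\mu=0$ in case i) and $\mu=V_1(y)$ in case ii). By Leibniz' rule and
\eqref{eq:conj}, in the sense of distributions,
\[
  T(p)u=\chi_B(\mu-V)\psi-\sum_{\alpha\neq0}
  \frac{(-1)^{|\alpha|}}{\alpha!}\,
  (\partial^\alpha T)(p)\big((p^\alpha\chi_B)\psi\big).
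\]
Apply $\jap{p}^{-q}$ to both sides. The operators
$\jap{p}^{-q}(\partial^\alpha T)(p)$ are uniformly bounded, and the
functions $p^\alpha\chi_B$ in the sum are supported in $2B$ and bounded by
$C/\ell$. Hence
\begin{equation}\label{eq:quasi}
  \|b(p)u\|\leq C\Big(\sup_{2B}|V-\mu|+\frac1\ell\Big).
\end{equation}

i) By \eqref{eq:a} we can take $R$ so large that the right side of
\eqref{eq:quasi} is at most $\gamma$. Lemma \ref{lem:unc} with $\Pi=0$
gives a point $\xi$ with $|b(\xi)|^2\leq C\gamma$. Let $\gamma\to0$ along
a sequence for which $\omega$ converges. By \eqref{eq:a}, $\eta$ tends to
$\sigma$ times the limit of $\omega$, and \eqref{eq:limit} yields
\eqref{eq:exc1}.

ii) For fixed $\gamma$, \eqref{eq:V} and \eqref{eq:a} give
\[
  \sup_{2B}|V-\mu|\leq2\ell\sup_{2B}|\nabla V_1|+\sup_{2B}|V_2|
  =o(R^{-1/2})\quad\text{as }R\to\infty.
\]
Take $R$ so large that this is at most $1/\ell$ and that
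$|\mu|\leq\gamma$. Since $\sigma>0$, Lemma \ref{lem:unc} together with
\eqref{eq:width} and \eqref{eq:quasi} gives a point $\xi$ with
\[
  |b(\xi)|^2+|P_\perp(\omega)\nabla b(\xi)|^2
  \leq C\,\frac{\sqrt R}{\ell}=C\sqrt\gamma.
\]
Letting $\gamma\to0$ as before, we obtain both equations \eqref{eq:exc}
from \eqref{eq:limit}.

For the limiting direction $\omega$, the point $\sigma\omega$ lies in the
closure of $B(0,\sigma)\subset\vE$. It is not interior to $\vE$, because
by \eqref{eq:c} $M$ is not bounded in any neighbourhood of it. So
$\sigma\omega\in\partial\vE$. \qed

\section{Proof of Corollary \ref{cor:dir}}

Let $a$ be an interior point of $\vE$. The function $\e^{a\cdot x}\phi$
solves \eqref{eq:main} with $Q$ replaced by the elliptic polynomial
$Q(\cdot+\ii a)$, and its critical decay rate $\sigma_a$ is positive.
Since $B(a,\sigma_a)\subset\vE$, we have $\sigma_a\leq|a-\eta_0|$. Theorem
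\ref{thm:main} ii) provides $(\omega_a,\xi_a)$ such that
$\eta_a=a+\sigma_a\omega_a\in\partial\vE$ and
\[
  Q(\xi_a+\ii\eta_a)=\lambda,\qquad
  P_\perp(\omega_a)\nabla Q(\xi_a+\ii\eta_a)=0.
\]
A hyperplane supporting the convex set $\vE$ at $\eta_a$ also supports
$B(a,\sigma_a)$, so its outer normal is $\omega_a$. Thus
$\omega_a\cdot(\eta-\eta_a)\leq0$ for all $\eta\in\vE$.

As $\vE$ is convex with non-empty interior, we can let $a\to\eta_0$. Then
$\eta_a\to\eta_0$, and $\xi_a$ stays bounded by ellipticity. Any limit
point of $(\omega_a,\xi_a)$ has the required properties. \qed

\section{Proof of Theorems \ref{thm:refined} and \ref{thm:super}}

Here only rates below $\sic$ occur, and no cut-off is needed.

\subsection{A concentration estimate}

Let $\phi\neq0$. Fix $\epsilon\in(0,1)$ and $\sigma_0>0$, and put
$\kappa=1/\epsilon-1$. For $\sigma_0\leq\sigma<\sic$ define
\[
  h(\eta)=\sigma\big(1-|\eta|^2/\sigma^2\big)^{-\kappa},\qquad
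  |\eta|<\sigma.
\]
This function takes over the role of the convex weight
$\sigma(\jap{x}-\jap{x}^{1-\epsilon})$ of \cite{HS1}, on the dual side.
Since $M\e^{-h}$ is continuous and positive and tends to zero at the
boundary, it has a maximum point $\eta$. Set
\[
  \tau=1-\frac{|\eta|^2}{\sigma^2},\qquad y=\nabla h(\eta),\qquad
  s=\frac{\jap{y}^{(1+\epsilon)/2}}{\sqrt\sigma},\qquad
  u=\frac{\e^{\eta\cdot x}\phi}{M(\eta)},
\]
and let $T$ and $b$ be defined with this $\eta$ and with $\mu=V_1(y)$.

\begin{lemma}\label{lem:conc}
  Suppose $\nabla V_1(x)=O(|x|^{-\beta_1})$ and
  $V_2(x)=O(|x|^{-\beta_2})$, where $\beta_1,\beta_2>0$. There are
  $c,C>0$ independent of $\sigma$ such that
  \begin{subequations}
    \begin{gather}
      C^{-1}\leq\tau\jap{y}^{\epsilon}\leq C,\label{eq:tau}\\
      \|\e^{2c|x-y|/s}u\|\leq C,\label{eq:conc}\\
      \|\e^{c|x-y|/s}T(p)u\|\leq
      C\big(s\jap{y}^{-\beta_1}+\jap{y}^{-\beta_2}\big).\label{eq:err}
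    \end{gather}
  \end{subequations}
\end{lemma}

\begin{proof}
  The formula $|y|=2\kappa\tau^{-1/\epsilon}\sqrt{1-\tau}$ gives
  \eqref{eq:tau}. If $|\theta|\leq\sigma\tau/6$, then
  $1-|\eta+\theta|^2/\sigma^2\geq\tau/2$, and so
  \[
    |\nabla^2h(\eta+\theta)|\leq C\sigma^{-1}\tau^{-\kappa-2}\leq Cs^2.
  \]
  By \eqref{eq:tau},
  $\sigma\tau s\geq C^{-1}\sqrt{\sigma_0}$. Hence for a small $c_0>0$ the
  last bound holds for all $|\theta|\leq c_0/s$. For such $\theta$,
  maximality and Taylor's formula give
  \[
    \|\e^{\theta\cdot(x-y)}u\|
    =\e^{-\theta\cdot y}\,\frac{M(\eta+\theta)}{M(\eta)}
    \leq\e^{h(\eta+\theta)-h(\eta)-\theta\cdot\nabla h(\eta)}\leq C.
  \]
  With \eqref{eq:coord} this proves \eqref{eq:conc} for
  $2c=c_0/\sqrt d$.

  By \eqref{eq:conj} and \eqref{eq:conc}, the bound \eqref{eq:err} follows
  from
  \[
    |V(x)-V_1(y)|\leq
    C\big(s\jap{y}^{-\beta_1}+\jap{y}^{-\beta_2}\big)\e^{c|x-y|/s}.
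  \]
  For $|x-y|\leq\jap{y}/2$ this holds since the left side is at most
  $C(|x-y|\jap{y}^{-\beta_1}+\jap{y}^{-\beta_2})$. For the remaining $x$
  the left side is bounded, while
  $|x-y|/s\geq\frac12\sqrt{\sigma_0}\,\jap{y}^{(1-\epsilon)/2}$, so that
  $\jap{y}^{\beta_2}\leq C\e^{c|x-y|/s}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:refined}}

Let $0<\epsilon<\min(\delta_1,2\delta_2,1)$ and $\sigma_0=\sic/2$, and let
$\sigma\nearrow\sic$ along a sequence. Suppose that $\tau\to0$ along a
subsequence. Then $|\eta|\to\sic$, $|y|\to\infty$ and $\mu\to0$. Apply
Lemma \ref{lem:unc} to $u(\cdot+y)$ with $\Pi=I$. We have
$\|b(p)u\|\leq\|T(p)u\|$, and $1+\|\,|x-y|\,u\|\leq Cs$ by
\eqref{eq:conc}. So \eqref{eq:err} gives points $\xi$ with
\[
  |b(\xi)|^2+|\nabla b(\xi)|^2\leq
  C\big(\jap{y}^{\epsilon-\delta_1}+\jap{y}^{\epsilon/2-\delta_2}\big)
  \to0.
\]
By \eqref{eq:limit} this produces a solution of \eqref{eq:sing}, contrary
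to the hypothesis.

The maximum points therefore stay in a compact subset of $B(0,\sic)$, and
the maxima of $M\e^{-h}$ are bounded. In the limit we obtain
\[
  M(\theta)\leq C\exp\big(C(\sic-|\theta|)^{-\kappa}\big)
  \quad\text{for all }|\theta|<\sic.
\]
For large $z\in\R^d$ take $\theta=(\sic-|z|^{-\epsilon})z/|z|$. Since
$\kappa\epsilon=1-\epsilon$, we get
\[
  \|\phi\|_{B(z,1)}\leq C\exp\big(-\sic|z|+C|z|^{1-\epsilon}\big).
\]
The same bound holds with a slightly larger $\epsilon$, and integration
over $z$ then completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:super}}\label{sub:super}

Suppose $\phi\neq0$ and $\sic=\infty$. Use Lemma \ref{lem:conc} with
$\sigma_0=1$ and $\epsilon(q/4+1/2)\leq\delta$. Put $\rho=c/s$ and write
$\eta=|\eta|\omega$ with $\omega\in S^{d-1}$. The Fourier transform $U$ of
$u(\cdot+y)$ is entire. For fixed $\xi\in\R^d$ factorize
\[
  T(\xi+\zeta\omega)=Q_q(\omega)\prod_{k=1}^q(\zeta-\zeta_k),\qquad
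  \zeta\in\C.
\]
The numbers $\zeta_k+\ii|\eta|$ are the roots of the real polynomial
$t\mapsto Q(\xi+t\omega)+\mu-\lambda$. At least half of them lie in the
closed lower half-plane, and for these $|\zeta_k|\geq|\eta|$. Moreover
$\max(\rho,|\eta|)\geq C^{-1}$, since $|\eta|\leq1/2$ implies
$\tau\geq3/4$ and hence $s\leq C$. Consequently
\begin{equation}\label{eq:roots}
  \prod_{k=1}^q\max(\rho,|\zeta_k|)\geq
  \max(\rho,|\eta|)^{q/2}\rho^{q/2}\geq C^{-1}\rho^{q/2}.
\end{equation}

On the circle $|\zeta|=\rho$ the entire function
\[
  \zeta\mapsto Q_q(\omega)\,U(\xi+\zeta\omega)
  \prod_{|\zeta_k|\geq\rho}(\zeta-\zeta_k)
  \prod_{|\zeta_k|<\rho}\big(\rho-\overline{\zeta_k}\,\zeta/\rho\big)
\]
has the same modulus as $(TU)(\xi+\zeta\omega)$. Its mean value property,
\eqref{eq:roots} and ellipticity give
\[
  \rho^{q/2}|U(\xi)|\leq
  C\int_0^{2\pi}\big|(TU)(\xi+\rho\e^{\ii\vartheta}\omega)\big|
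  \dd\vartheta.
\]
Take $L^2$-norms in $\xi$. By Minkowski's inequality and Plancherel's
theorem, $\rho^{q/2}\leq C\|\e^{\rho|x-y|}T(p)u\|$. Now \eqref{eq:err} and
the choice of $\epsilon$ yield
\[
  1\leq Cs^{q/2}\big(s\jap{y}^{-q/4-1/2-\delta}
  +\jap{y}^{-q/4-\delta}\big)\leq C\sigma^{-q/4},
\]
which is false for large $\sigma$. \qed

\end{document}
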